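\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\length}{length}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb{R})}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline{v}}
\newcommand{\uv}{\underline{v}}

\title{Growth and Margulis measures for minimal strong unstable foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether minimality of the strong unstable foliation of a partially
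hyperbolic diffeomorphism forces all unstable disks to grow like $e^{nh}$, up
to a uniform constant. We show that it does for every $C^1$ partially
hyperbolic diffeomorphism of a closed $3$-manifold, and more generally whenever
the center and stable bundles are lines; the leaves then carry Margulis
measures. It does not in dimension four: we construct a real-analytic example
whose strong unstable foliation is minimal, is not uniquely ergodic, and has
arcs with different exponential growth rates. This settles a problem left open
by Buzzi, Shi, Yang and Yang.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Results and applications}

\section{Introduction}

Let $f$ be a partially hyperbolic diffeomorphism of a closed manifold $M$, with
splitting $E^s\oplus E^c\oplus E^u$ and strong unstable foliation $W^u$. If $D$
is a unit ball in a leaf of $W^u$, then the volume of $f^nD$ grows
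exponentially, and the largest possible rate is the \emph{unstable topological
entropy} \cite{HSX,HHW}. One says that $W^u$ has \emph{homogeneous exponential
growth} if there is a number $h$ such that $e^{-nh}\vol(f^nD)$ is bounded away
from $0$ and $\infty$, uniformly in $n$ and $D$. This is the estimate that one
needs in order to equip the leaves with \emph{Margulis measures}, which have
uniform size on unit balls and which $f$ scales by exactly $e^h$.

For transitive Anosov systems these measures go back to Margulis \cite{Mar}.
Different unstable disks can be compared there, because they are joined by
stable holonomies that the dynamics does not pull apart. The comparison breaks
down once the center is allowed to expand, and unstable disks can then grow at
different rates \cite{Sag,Zang}. In the example described in \cite{Zang} the
fast and the slow leaves lie in disjoint closed sets, so it is natural to expect
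that the phenomenon disappears when $W^u$ is \emph{minimal}, that is, when all
of its leaves are dense. Buzzi, Shi, Yang and Yang \cite{BSYY} recently built a
theory of one-dimensional expanding foliations on the hypothesis of homogeneous
exponential growth. They verified it for several families of maps, and pointed
out that they knew of no minimal foliation for which it fails.

In this paper we decide whether minimality is enough. The answer depends on the
dimension.
\begin{itemize}
\item If $\dim M=3$, or more generally if $\dim E^s=\dim E^c=1$, then a minimal
strong unstable foliation has homogeneous exponential growth and carries
Margulis measures. The map need only be $C^1$. We assume neither dynamical
coherence nor any bound on the growth of the center, and we use no
classification theorem.
\item If $\dim M=4$, there is a real-analytic map with $\dim E^s=\dim E^u=1$
whose strong foliations are both minimal, but whose unstable arcs have different
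exponential growth rates. Its strong unstable foliation has no Margulis measures
and is not uniquely ergodic.
\end{itemize}
Precise statements are in \S\ref{sec:main}, together with a partial result for
one-dimensional center and arbitrary $\dim E^s$.

For the positive result we compare disks by Stokes' theorem in place of
holonomy. Write $p=\dim E^u$. We show that $M$ carries either a closed $p$-form
that is positive on $E^u$, or an exact $(p+1)$-form that is positive on
$E^c\oplus E^u$. In either case a disk cannot grow much faster than \emph{both}
of two disks that flank it in the center direction. By minimality, every large
unstable ball contains such a pair for the fastest disk.

We now recall what was known. Climenhaga, Pesin and Zelerowicz \cite{CPZ}
obtained uniform growth estimates and leaf measures for transitive systems whose
center-stable bundle is Lyapunov stable. Buzzi, Fisher and Tahzibi \cite{BFT}
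constructed Margulis measures for perturbations of time-one maps of transitive
Anosov flows, and Humbert \cite{Hum} treated strong unstable foliations of
Anosov diffeomorphisms of tori. The families covered in \cite{BSYY} are
codimension one Anosov diffeomorphisms, derived-from-Anosov maps of
$\mathbb{T}^3$, partially hyperbolic maps of $3$-nilmanifolds, and perturbations
of time-one maps of geodesic flows on negatively curved surfaces. All of these
results rely on a model or on control of the center. Transverse measures of
$W^u$ were studied by Bowen and Marcus \cite{BM} in the uniformly hyperbolic
case, and by Ures, Viana, Yang and Yang \cite{UVYY} for maps that factor over an
Anosov diffeomorphism.

Several of our tools are borrowed. The duality between cycles and forms is
Sullivan's \cite{Sul}. Closed forms positive on $E^u$ were used to compute
exponential growth rates in \cite{HSX,Sag}, where their existence is a
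hypothesis. The passage from growth estimates to leaf measures follows
\cite[\S\S3 and 6]{CPZ}; see also Hamenst\"adt \cite{Ham}. Like the non-minimal
example in \cite{Zang} (see also \cite{Sag}), our counterexample speeds up a
geodesic flow where a circle fiber is expanded. To prove minimality we adapt an
argument of Plante \cite{Pla}; Matsumoto \cite{Mat} has related results for
foliated horocycle flows.

In \S\ref{sec:prelim} we fix notation, and in \S\ref{sec:measures} we define the
leaf measures. The results are stated in \S\ref{sec:main} and applied in
\S\ref{sec:app}. The positive results are proved in
\S\S\ref{sec:basic}--\ref{sec:forms} and the counterexample in
\S\ref{sec:example}. Two standard lemmas are proved in
Appendix~\ref{sec:appendix}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partial hyperbolicity}
Throughout, $M$ is a closed connected smooth manifold and $f\colon M\to M$ is a
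$C^1$ diffeomorphism. Write $\co(A)=\|A^{-1}\|^{-1}$. We call $f$
\emph{partially hyperbolic} if there are a continuous invariant splitting
$TM=E^s\oplus E^c\oplus E^u$ into nonzero bundles, a Riemannian metric, and
$\lambda\in(0,1)$ such that for all $x$,
\begin{equation}\label{eq:ph}
\|Df_x|E^s\|\le\lambda\min\{1,\co(Df_x|E^c)\},\qquad
\max\{1,\|Df_x|E^c\|\}\le\lambda\co(Df_x|E^u).
\end{equation}
It is enough that these inequalities hold for an iterate of $f$ \cite{Gou}. We
redefine the metric so that the three bundles are orthogonal; it is then
merely continuous. Put $p=\dim E^u$, $q=\dim E^s$, $E^{cu}=E^c\oplus E^u$ and
$E^{cs}=E^c\oplus E^s$.

The bundles $E^u$ and $E^s$ integrate uniquely to invariant foliations $W^u$ and
$W^s$, whose local leaves vary continuously in the $C^1$ topology \cite{HPS}.
Let $B^u(x,R)$ be the open ball in the intrinsic metric of $W^u(x)$, and let
$\vol$ denote leaf volume. If $W^u$ is minimal, then compactness gives for each
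$\eps>0$ an $L$ such that every ball $B^u(x,L)$ meets every $\eps$-ball of $M$.
In particular, $f$ is then topologically mixing.

We write $a\lesssim b$ if $a\le Cb$ for a uniform constant $C$, and $a\asymp b$
if $a\lesssim b\lesssim a$. Put
\[
\ov_n=\sup_{x}\vol f^nB^u(x,1),\qquad \uv_n=\inf_{x}\vol f^nB^u(x,1).
\]

\begin{definition}[{\cite{BSYY}}]
The foliation $W^u$ has \emph{homogeneous exponential growth} if there is $h>0$
such that $\uv_n\asymp\ov_n\asymp e^{nh}$. The same property for $W^s$ is
defined using $f^{-1}$.
\end{definition}

By Lemma~\ref{lem:radius} below, neither the radius nor the metric matters.

\subsection{Cones and cycles}
Call $f$ \emph{oriented} if the three bundles are oriented and $Df$ preserves
their orientations. Lemma~\ref{lem:cover} will reduce the positive results to
this case. Let $e^s,e^c,e^u$ be the positive unit multivectors spanning the
bundles, and put $e^{cu}=e^c\wedge e^u$ and $e^{cs}=e^c\wedge e^s$.

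Let $E$ be one of these five bundles, with rank $k$ and unit $k$-vector $e$. For
a $k$-vector $\xi$ write $\xi'=\xi-\langle\xi,e\rangle e$, and define the convex
cone
\[
K_\beta(E)=\{\xi:|\xi'|\le\beta\langle\xi,e\rangle\}.
\]
Suppose that $E$ is $E^u$ or $E^{cu}$, and let $J_n^E=\det Df^n|E$. The
decomposition $\Lambda^kTM=\bigoplus_j\Lambda^{k-j}E\otimes\Lambda^jE^\perp$ is
orthogonal and invariant, so \eqref{eq:ph} gives
\begin{equation}\label{eq:dom}
Df^n\xi=J_n^E\cdot\big(\langle\xi,e\rangle e+\xi_n'\big),\qquad
\xi'_n\perp e,\quad|\xi_n'|\le\lambda^n|\xi'|.
\end{equation}
In particular $Df$ preserves each $K_\beta(E)$. The same holds for $f^{-1}$ when
$E$ is $E^s$ or $E^{cs}$. We abbreviate $J_n=J_n^{E^u}$.

Forms are always smooth. A $k$-form $\sigma$ is \emph{positive on $E$} if
$\sigma(e)>0$ everywhere. An \emph{$E$-cycle} is a Borel probability measure
$\mu$ such that $\int d\eta(e)\,d\mu=0$ for every $(k-1)$-form $\eta$. No
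integrability of $E$ is needed here or in the next lemma, which is proved in
Appendix~\ref{sec:appendix}.

\begin{lemma}[Sullivan \cite{Sul}]\label{lem:sullivan}
Either there is an $E$-cycle, or some exact form is positive on $E$.
\end{lemma}

\section{Measures on unstable leaves}\label{sec:measures}

\begin{definition}
A \emph{Margulis system} consists of a number $h$ and a Borel measure $m$ on
each leaf of $W^u$ such that
\begin{enumerate}[label=\upshape{(M\arabic*)}]
\item\label{M1} $m(fA)=e^hm(A)$ for every Borel subset $A$ of a leaf;
\item\label{M2} $m(B^u(x,1))\asymp1$, uniformly in $x\in M$.
\end{enumerate}
\end{definition}

We do not ask that $m$ vary continuously with the leaf. A continuous family of
locally finite, fully supported measures satisfies \ref{M2} by compactness, so
our counterexample excludes continuous systems as well.

The candidate for $m$ is the Carath\'eodory measure of \cite{CPZ}. Put
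$B_n^u(x)=f^{-n}B^u(f^nx,1)$. Given $h$ and a subset $A$ of a leaf, let
\begin{equation}\label{eq:car}
m(A)=\lim_{N\to\infty}\inf\Big\{\sum_ie^{-n_ih}:
A\subset\bigcup_iB^u_{n_i}(x_i),\ n_i\ge N\Big\},
\end{equation}
where the covers are finite or countable.

\begin{proposition}\label{prop:equiv}
The following are equivalent:
\begin{enumerate}[label=\upshape{(\arabic*)}]
\item $\ov_n\lesssim\uv_n$;
\item $W^u$ has homogeneous exponential growth;
\item there is a Margulis system.
\end{enumerate}
In that case \eqref{eq:car}, with $h$ the growth rate, is a Margulis system.
\end{proposition}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism with
$\dim E^s=\dim E^c=1$; for instance, let $\dim M=3$. If $W^u$ is minimal, then
it has homogeneous exponential growth, and \eqref{eq:car} defines a Margulis
system.
\end{theorem}

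Without the restriction on $E^s$ we obtain the following.

\begin{theorem}\label{thm:either}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism with $\dim E^c=1$. If
$W^u$ and $W^s$ are minimal, then at least one of them has homogeneous
exponential growth.
\end{theorem}

We do not know whether both of them must. On the other hand,
Theorem~\ref{thm:main} fails as soon as the center has dimension two.

\begin{theorem}\label{thm:example}
There is a real-analytic flow on a closed $4$-manifold whose time-one map $f$ is
partially hyperbolic, with $\dim E^s=\dim E^u=1$, and has the following
properties.
\begin{enumerate}[label=\upshape{(\arabic*)}]
\item\label{e1} Both $W^u$ and $W^s$ are minimal.
\item\label{e2} For an unstable arc $I$ put
$\chi(I)=\limsup_n\frac1n\log\length(f^nI)$. There are $\chi_1<\chi_2$ such that
Lebesgue almost every point lies on an arc with $\chi(I)\le\chi_1$, while some
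arc has $\chi(I)\ge\chi_2$.
\item\label{e3} $W^u$ does not have homogeneous exponential growth, and there is
no Margulis system.
\item\label{e4} The unit speed flow along $W^u$ is not uniquely ergodic.
\end{enumerate}
\end{theorem}

\section{Applications}\label{sec:app}

\subsection{Measures of maximal unstable entropy}
Theorem~\ref{thm:main} removes the growth hypothesis from the theory of
\cite{BSYY} for minimal strong foliations in dimension three. Here is one
consequence.

\begin{corollary}
Let $f$ be a $C^{1+\alpha}$ partially hyperbolic diffeomorphism of a closed
$3$-manifold, with $W^u$ minimal. Every ergodic measure $\mu$ of maximal
unstable entropy has full support, and its conditional measures on unstable
plaques are equivalent to the measure $m$ of \eqref{eq:car}.
\end{corollary}

\begin{proof}
For a short unstable arc $I$, let $n(I)$ be the first $n$ with
$\length(f^nI)\ge1$. By \cite[Theorems 2.5 and 3.2]{BSYY}, for a $C^{1+\alpha}$
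map and a one-dimensional expanding foliation with homogeneous exponential
growth, the support of $\mu$ is a union of leaves, and the conditional measures
of $\mu$ are equivalent to measures $\nu$ with $\nu(I)\asymp e^{-n(I)h}$ for all
subarcs $I$. Theorem~\ref{thm:main} supplies the hypothesis. By \ref{M1} and
\ref{M2} we also have $m(I)\asymp e^{-n(I)h}$.
\end{proof}

\subsection{Classes of systems}
Theorem~\ref{thm:main} makes no reference to the isotopy class of $f$ or to a
center foliation. It therefore applies, whenever $W^u$ is minimal, to the
anomalous and dynamically incoherent diffeomorphisms of \cite{BGHP}, which are
covered by none of the constructions recalled in the introduction. For criteria
that give minimality, see \cite{BDU,ACW}.

\part{Proofs}

\section{Basic properties of the leaf measures}\label{sec:basic}

\begin{lemma}\label{lem:radius}
For each $R>0$ we have $\sup_x\vol f^nB^u(x,R)\asymp\ov_n$ and
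$\inf_x\vol f^nB^u(x,R)\asymp\uv_n$, with constants depending on $R$.
\end{lemma}

\begin{proof}
Fix radii $R'<R$. Every unstable $R$-ball is covered by a bounded number of
$R'$-balls, which compares the suprema. There is $k$ with
$f^kB^u(x,R')\supset B^u(f^kx,R)$ for all $x$, and $f^k$ changes volumes by a
bounded factor, which compares the infima.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
Choose a maximal $1$-separated subset of $f^nB^u(x,1)$ in the leaf metric, and
let $N_n(x)$ be its cardinality. The unit balls around its points cover
$f^nB^u(x,1)$. The balls of radius $\frac12$ are disjoint, and they lie in
$f^nB^u(x,2)$ because $f^{-1}$ contracts leaves. By Lemma~\ref{lem:radius},
\begin{equation}\label{eq:count}
\vol f^nB^u(x,1)\lesssim N_n(x)\lesssim\vol f^nB^u(x,2),
\end{equation}
and, after applying $f^k$ to these balls,
\[
\vol f^{n+k}B^u(x,1)\le N_n(x)\,\ov_k,\qquad
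N_n(x)\,\uv_k\lesssim\vol f^{n+k}B^u(x,2).
\]

Assume (1). These inequalities give $\ov_{n+k}\asymp\ov_n\ov_k$. Thus for some
$C$ the sequence $\log\ov_n+C$ is subadditive and $\log\ov_n-C$ is
superadditive. Fekete's lemma gives $h$ with $|\log\ov_n-nh|\le C$, and $h>0$ by
expansion. So (1) implies (2). The converse is trivial.

Assume (2), and define $m$ by \eqref{eq:car}. The diameter of $B_n^u(x)$ is at
most $2\lambda^n$, so $m$ is a metric outer measure on each leaf, and Borel sets
are measurable. Property \ref{M1} follows from $fB^u_{n+1}(x)=B_n^u(fx)$. The
ball $B^u(x,1)$ is covered by $N_n(x)\lesssim e^{nh}$ sets $B_n^u(y)$, so
$m(B^u(x,1))\lesssim1$. For the lower bound, consider a cover of the closure of
$B^u(x,\frac12)$ by sets $B^u_{n_i}(x_i)$. By compactness we may assume that it
is finite. For $n\ge\max n_i$,
\[
e^{nh}\lesssim\vol f^nB^u(x,\tfrac12)
\le\sum_i\vol f^{n-n_i}B^u(f^{n_i}x_i,1)\lesssim\sum_ie^{(n-n_i)h}.
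\]
Hence $\sum_ie^{-n_ih}\gtrsim1$, which proves \ref{M2} and (3).

Assume (3). The argument of Lemma~\ref{lem:radius} shows that
$m(B^u(x,R))\asymp1$ for each fixed $R$. So \eqref{eq:count} holds with $m$ in
place of $\vol$, and \ref{M1} gives $N_n(x)\asymp e^{nh}$. Now \eqref{eq:count}
and Lemma~\ref{lem:radius} give (2).
\end{proof}

\section{Comparing unstable disks}\label{sec:compare}

In this section $f$ is oriented, and we prove the following result.

\begin{proposition}\label{prop:compare}
Suppose that $W^u$ is minimal and that one of the following holds:
\begin{enumerate}[label=\upshape{(\alph*)}]
\item some closed form $\omega$ is positive on $E^u$;
\item $\dim E^c=1$, and some exact form $d\eta$ is positive on $E^{cu}$.
\end{enumerate}
Then $\ov_n\lesssim\uv_n$.
\end{proposition}

We work at a small scale $r$, which is chosen at the end of the proof. Until
then, all implied constants are independent of both $n$ and $r$. They may depend
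on the forms involved.

\subsection{Graphs}
For $x\in M$ choose a linear isometry
$\RR^p\times\RR^{\dim E^c}\times\RR^q\to T_xM$ that maps the three factors onto
$E^u,E^c,E^s$ and preserves their orientations. Compose it with the exponential
map of a fixed smooth metric to get a chart $\varphi_x$. By uniform continuity
there is a function $\theta(r)$, tending to $0$ with $r$, such that at every
point of the ball of radius $20r$ the derivative $D\varphi_x$ is within
$\theta(r)$ of an isometry that respects the oriented splittings.

Let $B_r$ be the closed ball of radius $r$ in $\RR^p$. Call
$g\colon B_{2r}\to\RR^{\dim E^c}\times\RR^q$ \emph{admissible} if it is
$1$-Lipschitz and $|g|\le10r$. Let $\Gamma_{x,g}$ be the image of its graph
under $\varphi_x$, and let $\Gamma^0_{x,g}$ be the part over $B_r$. With
$\mathcal H^p$ denoting Hausdorff measure, define
\[
Z_n(A)=\int_AJ_n\,d\mathcal H^p,\qquad
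S_n=\sup\{Z_n(\Gamma^0_{x,g}):x\in M,\ g\text{ admissible},\ g(0)=0\}.
\]
If $A$ lies in an unstable leaf, then $Z_n(A)=\vol f^nA$.

\begin{lemma}\label{lem:doubling}
For small $r$ we have $Z_n(\Gamma_{x,g})\lesssim S_n$ for all $x$ and all
admissible $g$.
\end{lemma}

\begin{proof}
Let $\Gamma=\Gamma_{x,g}$ and $y\in f\Gamma$, and put
$F=\varphi_y^{-1}\circ f\circ\varphi_x$. As $r\to0$, the derivative of $F$ on
the ball of radius $12r$ is uniformly close to a single block diagonal matrix
$\operatorname{diag}(A^u,A^{cs})$ with $\|A^{cs}\|\le\lambda\co(A^u)$. Hence for
small $r$ every chord of $\varphi_y^{-1}(f\Gamma)$ has slope at most $1$ over
$\RR^p$. By Kirszbraun's theorem, the part of $f\Gamma$ within $r/2$ of $y$ lies
in $\Gamma^0_{y,g'}$ for some admissible $g'$ with $g'(0)=0$. The diameter of
$f\Gamma$ is $\lesssim r$, so a bounded number of such parts cover it, and
$Z_n(f\Gamma)\lesssim S_n$. Finally, $J_n\asymp J_n\circ f$ and $f$ is
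bi-Lipschitz, so $Z_n(\Gamma)\asymp Z_n(f\Gamma)$.
\end{proof}

\subsection{Integrals over graphs}
Fix a smooth function $\phi\colon\RR^p\to[0,1]$, supported in the interior of
$B_{2r}$, with $\phi=1$ on $B_r$ and $|\nabla\phi|\le2/r$. Given $x$, $n$, a
$p$-form $\sigma$, and an admissible $g$, put
\[
I_\sigma(g)=\int_{B_{2r}}\phi\cdot G^*\sigma,\qquad\text{where }
G(u)=f^n\varphi_x(u,g(u)).
\]

\begin{lemma}\label{lem:stokes}
The following hold for small $r$ and large $n$.
\begin{enumerate}[label=\upshape{(\arabic*)}]
\item $|I_\sigma(g)|\lesssim Z_n(\Gamma_{x,g})$. If $\sigma$ is positive on
$E^u$, then $I_\sigma(g)\gtrsim Z_n(\Gamma^0_{x,g})$.
\item Let $g_0,g_1$ be admissible. Suppose either that $d\sigma=0$, or that
$\dim E^c=1$, $d\sigma$ is positive on $E^{cu}$, and the center component of
$g_1-g_0$ is everywhere at least $r$. Then
\[
I_\sigma(g_0)\le I_\sigma(g_1)+C(\theta(r)+\lambda^n)S_n.
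\]
\end{enumerate}
\end{lemma}

\begin{proof}
The tangent $p$-vector $\xi$ of the parametrization
$u\mapsto\varphi_x(u,g(u))$ satisfies $|\xi|\lesssim1$ and
$\langle\xi,e^u\rangle\ge\frac12$ almost everywhere. By \eqref{eq:dom},
\[
\sigma(Df^n\xi)=J_n\cdot\big(\langle\xi,e^u\rangle\sigma(e^u)+O(\lambda^n)\big).
\]
This proves (1).

For (2), the functions $g_t=(1-t)g_0+tg_1$ are admissible. Put
$H(t,u)=\varphi_x(u,g_t(u))$ and $P=f^n\circ H$. Stokes' theorem holds for the
Lipschitz map $P$, by smooth approximation. On $[0,1]\times B_{2r}$ it gives
\begin{equation}\label{eq:stokes}
I_\sigma(g_1)-I_\sigma(g_0)=\int\phi\,P^*d\sigma+\int d\phi\wedge P^*\sigma.
\end{equation}

Since $\phi$ does not depend on $t$, the last integrand is a sum of terms
$\pm\partial_i\phi\cdot\sigma(Df^n\xi_i)$, where
$\xi_i=\partial_tH\wedge\bigwedge_{j\ne i}\partial_jH$. The vector $\partial_tH$
has length $\lesssim r$, and its $E^u$-component has length
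$\lesssim\theta(r)r$. Therefore $|\xi_i|\lesssim r$ and
$|\langle\xi_i,e^u\rangle|\lesssim\theta(r)r$. By \eqref{eq:dom}, the integrand
is $\lesssim(\theta(r)+\lambda^n)J_n\circ H$ in absolute value. Using
Lemma~\ref{lem:doubling},
\[
\Big|\int d\phi\wedge P^*\sigma\Big|
\lesssim(\theta(r)+\lambda^n)\int_0^1Z_n(\Gamma_{x,g_t})\,dt
\lesssim(\theta(r)+\lambda^n)S_n.
\]

It remains to see that the first integral in \eqref{eq:stokes} is nonnegative.
This is clear if $d\sigma=0$. In the other case, let
$\xi=\partial_tH\wedge\partial_1H\wedge\dots\wedge\partial_pH$. Up to an error
$O(\theta(r)r)$, the number $\langle\xi,e^{cu}\rangle$ is the center component
of $g_1-g_0$. So $\langle\xi,e^{cu}\rangle\ge r/2$, while $|\xi|\lesssim r$. By
\eqref{eq:dom} for $E^{cu}$, we get $d\sigma(Df^n\xi)>0$ once $n$ is large.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:compare}}
In case (a), put $\sigma_+=\omega$ and $\sigma_-=0$. In case (b), take any form
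$\omega$ positive on $E^u$ and put $\sigma_\pm=A\eta\pm\omega$, with $A$ so
large that both $d\sigma_\pm$ are positive on $E^{cu}$. In either case
$\sigma_+-\sigma_-$ is positive on $E^u$.

Given $n$, choose $x$ and an admissible $g_*$ with $g_*(0)=0$ and
$Z_n(\Gamma^0_{x,g_*})\ge S_n/2$. Note that $|g_*|\le2r$. Let $w$ be the first
basis vector of the center factor. By minimality there is $L=L(r)$ such that
every ball $B^u(y,L)$ passes within $r/10$ of both points
$\varphi_x(0,\pm5rw,0)$. Near $x$, the unstable leaves are graphs of slope
$O(\theta(r))$ in the chart $\varphi_x$. Hence, for small $r$, the ball
$B^u(y,L+1)$ contains $\Gamma_{x,g_+}$ and $\Gamma_{x,g_-}$ for two admissible
functions with $|g_\pm-(\pm5rw,0)|\le r$. The $w$-components of $g_+-g_*$ and of
$g_*-g_-$ are then at least $2r$.

Put $\epsilon=C(\theta(r)+\lambda^n)$. Lemma~\ref{lem:stokes}(2) gives
\[
I_{\sigma_+}(g_*)\le I_{\sigma_+}(g_+)+\epsilon S_n,\qquad
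I_{\sigma_-}(g_-)\le I_{\sigma_-}(g_*)+\epsilon S_n.
\]
Adding these inequalities and using Lemma~\ref{lem:stokes}(1), we find
\[
S_n\lesssim I_{\sigma_+-\sigma_-}(g_*)
\le I_{\sigma_+}(g_+)-I_{\sigma_-}(g_-)+2\epsilon S_n
\lesssim\vol f^nB^u(y,L+1)+\epsilon S_n.
\]
The implied constants do not depend on $r$ or $n$. We can therefore fix $r$ and
$n_0$ so that the last term is absorbed by the left-hand side for $n\ge n_0$.
Since $y$ is arbitrary, Lemma~\ref{lem:radius} gives $S_n\lesssim\uv_n$. With
$r$ fixed, each unit unstable ball is covered by a bounded number of the graphs
defining $S_n$, so $\ov_n\lesssim S_n$. This proves the proposition for
$n\ge n_0$, and the finitely many other values of $n$ only affect the
constant.\qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:either}}
\label{sec:forms}

We now produce the forms required by Proposition~\ref{prop:compare}. In the
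next two subsections $f$ is oriented.

\subsection{From cycles to closed forms}

\begin{lemma}\label{lem:smooth}
Suppose that $f$ is topologically mixing. If there is an $E^{cs}$-cycle, then
some closed form is positive on $E^u$. If there is an $E^{cu}$-cycle, then some
closed form is positive on $E^s$.
\end{lemma}

\begin{proof}
The second statement is the first one for $f^{-1}$. Let $k=\dim E^{cs}$. Call a
$k$-current \emph{$\beta$-positive} if it has the form
$T(\sigma)=\int\sigma(\xi)\,d\nu$, where $\nu$ is a finite measure and $\xi$ is
a Borel field of unit $k$-vectors in $K_\beta(E^{cs})$. An $E^{cs}$-cycle
defines a closed $0$-positive current $T_0$. Pushing forward by $f^{-1}$
preserves $\beta$-positivity by \eqref{eq:dom}. It also preserves closedness, as
one sees by approximating $f^{-1}$ by smooth maps in the $C^1$ topology.

We use de~Rham's regularization. Take smooth vector fields $Y_1,\dots,Y_l$ that
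span $TM$, and let $\psi_v$ be the time-one map of $\sum v_iY_i$. For $v$ near
$0\in\RR^l$, the maps $v\mapsto\psi_v(x)$ are submersions, and $D\psi_v$ sends
$K_\beta(E^{cs})$ into $K_{\beta+1}(E^{cs})$ for $\beta\in\{0,1\}$. Let
$\phi\ge0$ be a smooth function supported in this neighborhood, with
$\phi(0)>0$, and put $\mathcal RT=\int\phi(v)(\psi_v)_*T\,dv$.

Fix a smooth volume form $dy$, and let $T$ be closed and $\beta$-positive, with
$\beta\in\{0,1\}$. Then $\mathcal RT$ is closed. Integrating along the fibers of
the submersions, we get $\mathcal RT(\sigma)=\int\sigma(\tilde\xi(y))\,dy$ for a
smooth field $\tilde\xi$. Here
\[
\tilde\xi(y)=\int\kappa(y,x)\,A(y,x)\xi(x)\,d\nu(x),
\]
where $A(y,x)$ is an average of the maps $D\psi_v(x)$ with $\psi_v(x)=y$, and
$\kappa\ge0$ is positive whenever $d(x,y)<\eps$, for some fixed $\eps>0$. By
convexity $\tilde\xi\in K_{\beta+1}(E^{cs})$. Moreover
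$\langle\tilde\xi(y),e^{cs}\rangle>0$ whenever $\nu(B(y,\eps))>0$.

In particular, $\mathcal RT_0$ is $1$-positive, and its density is nonzero on
some nonempty open set $O$. By mixing, there is $j\ge0$ such that $f^{-j}O$
meets every $\eps$-ball. The closed current $\mathcal Rf_*^{-j}\mathcal RT_0$ is
then given by a smooth field $\hat\xi$ with $\langle\hat\xi,e^{cs}\rangle>0$
everywhere. The $p$-form $\omega=\iota_{\hat\xi}\,dy$ is closed because the
current is. Since
$\omega(e^u)=\langle\hat\xi,e^{cs}\rangle\,dy(e^{cs}\wedge e^u)$ never vanishes,
one of $\pm\omega$ is positive on $E^u$.
\end{proof}

\subsection{From closed forms to cycles}
The next lemma is the only place where we need $\dim E^s=1$.

\begin{lemma}\label{lem:area}
Suppose that $\dim E^s=\dim E^c=1$ and that a closed $1$-form $\alpha$ is
positive on $E^s$. Then there is an $E^{cs}$-cycle.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:sullivan}, some $d\zeta$ is positive on $E^{cs}$.
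Choose $\beta,c_0>0$ such that $\alpha(w)\ge c_0|w|$ on $K_\beta(E^s)$ and
$d\zeta(\xi)\ge c_0|\xi|$ on $K_\beta(E^{cs})$. We will construct surfaces whose
area is at most exponential in a parameter $k$, and then show that it is doubly
exponential.

\emph{Step 1: the surfaces.} Let $X$ be the continuous unit vector field in
$E^{cs}\cap\ker\alpha$ with positive center component. By Peano's theorem it has
an integral curve $\gamma\colon[0,L]\to M$ of any length $L$. By \eqref{eq:ph},
the vectors $Df^kX$ with $k\ge0$ lie in $E^{cs}$ at an angle from $E^s$ that is
bounded below. So we can choose a smooth vector field $Y\in K_\beta(E^s)$ close
to $e^s$, with flow $\psi_t$, and then $\delta>0$, such that
$D\psi_t(Df^kX)\wedge Y$ is a nonzero element of $K_\beta(E^{cs})$ for all
$k\ge0$ and $|t|\le\delta$. Define
\[
\Phi(y,t)=f^{-k}\psi_tf^k\gamma(y),\qquad(y,t)\in[0,L]\times[-\delta,\delta].
\]
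By \eqref{eq:dom}, $\Phi$ is a $C^1$ immersion with
\[
\partial_y\Phi\wedge\partial_t\Phi\in K_\beta(E^{cs}),\qquad
\partial_t\Phi\in K_\beta(E^s),\qquad|\partial_t\Phi|\gtrsim\lambda^{-k}.
\]
Give the rectangle the induced metric. For $k\ge1$ its area is at most $C^kL$.
Here and below, constants are independent of $k$ and $L$.

\emph{Step 2: a differential inequality.} Since $\alpha$ is closed and
$\alpha(\gamma')=0$, there is a $C^1$ function $\tau$ on the rectangle with
$d\tau=\Phi^*\alpha$ and $\tau(y,0)=0$. We have
$\partial_t\tau\ge c_0|\partial_t\Phi|$, and hence
$c_0\le|\nabla\tau|\le\|\alpha\|$. There is thus $R\gtrsim\lambda^{-k}$ such
that for $|s|\le R$ the level set $\{\tau=s\}$ is a $C^1$ graph over $[0,L]$.
Let $\ell(s)$ be its length. For $0\le s\le R$, let $A(s)$ be the area of
$\{|\tau|\le s\}$. The coarea formula gives
\begin{equation}\label{eq:coarea}
A'(s)\ge\|\alpha\|^{-1}\big(\ell(s)+\ell(-s)\big).
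\end{equation}
The boundary of $\{|\tau|\le s\}$ consists of two level curves and two side
segments, and each side segment has length at most $2s/c_0$. Stokes' theorem
gives $c_0A(s)\le\|\zeta\|(\ell(s)+\ell(-s)+4s/c_0)$. Consequently there is
$C_1$ with $A(s)\le C_1(A'(s)+s)$. In other words, the function
$B(s)=A(s)-C_1s-C_1^2$ satisfies
\begin{equation}\label{eq:ode}
B'(s)\ge B(s)/C_1.
\end{equation}

\emph{Step 3: the initial value.} Since $X$ is continuous, there is $d>0$ such
that the endpoints of each of its integral curves of length $d$ are at least
$d/2$ apart. Put $s_0=c_0d/8$, and take $k$ so large that $R\ge s_0$. For
$|s|\le s_0$, the point of $\{\tau=s\}$ over $y$ is within $|s|/c_0\le d/8$ of
$\gamma(y)$. Applying this at $y=0,d,2d,\dots$ gives
$\ell(s)\ge\lfloor L/d\rfloor d/4$. By \eqref{eq:coarea} we can fix $L$,
independently of $k$, such that $B(s_0)\ge1$. Then \eqref{eq:ode} yields
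\[
C^kL\ge A(R)\ge B(R)\ge e^{(R-s_0)/C_1}.
\]
Since $R\gtrsim\lambda^{-k}$, this is false for large $k$.
\end{proof}

\subsection{Completion of the proofs}
By Lemma~\ref{lem:cover} we may assume that $f$ is oriented. In both theorems
$\dim E^c=1$ and $W^u$ is minimal, so $f$ is mixing.

If there is no $E^{cu}$-cycle, then Lemma~\ref{lem:sullivan} gives hypothesis
(b) of Proposition~\ref{prop:compare}. By Proposition~\ref{prop:equiv}, $W^u$
has homogeneous exponential growth.

If there is an $E^{cu}$-cycle, then Lemma~\ref{lem:smooth} gives a closed form
$\alpha$ that is positive on $E^s$. In the setting of Theorem~\ref{thm:either},
this is hypothesis (a) for $f^{-1}$, so $W^s$ has homogeneous exponential
growth. In the setting of Theorem~\ref{thm:main}, Lemma~\ref{lem:area} turns
$\alpha$ into an $E^{cs}$-cycle. Lemma~\ref{lem:smooth} then gives hypothesis
(a) for $f$, and Propositions~\ref{prop:compare} and~\ref{prop:equiv} finish
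the proof.\qed

\section{Proof of Theorem~\ref{thm:example}}\label{sec:example}

\subsection{A foliated geodesic flow}
Realize the genus two surface group
\[
\Gamma=\langle\gamma_1,\gamma_1',\gamma_2,\gamma_2'\mid
[\gamma_1,\gamma_1'][\gamma_2,\gamma_2']\rangle
\]
as a cocompact lattice in $\PSL$. Define an action $\rho$ of $\Gamma$ on the
projective line $\PP^1$ as follows: $\rho(\gamma_1')=\rho(\gamma_2')=\mathrm{id}$,
$\rho(\gamma_2)$ is an irrational rotation, and $\rho(\gamma_1)=B$ is a
hyperbolic projective map close to the identity. Let
\[
M=\Gamma\backslash(\PSL\times\PP^1),\qquad
\gamma\cdot(k,\vartheta)=(\gamma k,\rho(\gamma)\vartheta).
\]
This is a real-analytic circle bundle over $N=\Gamma\backslash\PSL$, and $\PSL$
acts on it on the right. Put
\[
a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
u_v=\begin{pmatrix}1&0\\v&1\end{pmatrix},\qquad
s_w=\begin{pmatrix}1&w\\0&1\end{pmatrix}.
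\]
Let $X,U,S$ be the corresponding vector fields on $M$, and let $g^tz=za_t$. Then
$Dg^tU=e^tU$ and $Dg^tS=e^{-t}S$. The line bundle $V$ tangent to the fibers is
invariant. Choose a smooth metric in which $X,U,S$ are orthonormal and
orthogonal to $V$, and define a smooth function $b$ by
\[
j_t(z):=\|Dg^t|V_z\|=\exp\int_0^tb(g^sz)\,ds.
\]
Note that $j_t$ is also the Jacobian of $g^t$ for the Riemannian volume $dz$.

If $k$ lies in a fixed compact set $Q\subset\PSL$ and $ka_t\in\gamma Q$, then
$j_t([k,\vartheta])\asymp|\rho(\gamma^{-1})'(\vartheta)|$, and the word length
of $\gamma$ is $\lesssim|t|+1$. We take $B$ so close to the identity that
\begin{equation}\label{eq:fiber}
e^{-|t|/2}\lesssim j_t\lesssim e^{|t|/2}.
\end{equation}
The two fixed points of $B$ give two hyperbolic periodic orbits over the closed
geodesic of $\gamma_1$. The bundle $V$ is contracted along one of them, $P^-$,
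and expanded along the other, $P^+$.

\subsection{Time changes}
Given a smooth function $r>0$ on $M$, let $f^T$ be the flow of $X/r$ and let
$f=f^1$. Thus
\[
f^Tz=g^{t(z,T)}z,\qquad\text{where}\quad\int_0^{t(z,T)}r(g^sz)\,ds=T.
\]
Write $t=t(z,T)$. Differentiating the last relation along $U$ gives
\[
Df^TU=e^tU-\Big(\int_0^te^s(Ur)(g^sz)\,ds\Big)\frac Xr.
\]
It follows that the vector field $U-cX/r$, where
$c(z)=\int_{-\infty}^0e^s(Ur)(g^sz)\,ds$, is multiplied by exactly $e^t$. Let
$E^u$ be its span. In the same way $S$ gives a line bundle $E^s$ that is
contracted by $e^{-t}$. On $E^c=\RR X\oplus V$ the map $Df^T$ is triangular. Its
diagonal entries are $1$ and $j_t$, and its remaining entry is
$O(\int_0^tj_s\,ds)$. By \eqref{eq:fiber}, both this map and its inverse have
norm $\lesssim e^{t/2}$. Since $t\ge T/\max r$, the map $f$ is partially
hyperbolic.

Define $\sigma(v)$ by
\[
\int_0^{\sigma(v)}r(g^s(zu_v))\,ds
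=\int_{-\infty}^0\big(r(g^sz)-r(g^s(zu_v))\big)\,ds.
\]
This function is $C^1$, and it is bounded on $[-1,1]$ uniformly in $z$. The
backward $f^T$-orbits of $z$ and $g^{\sigma(v)}(zu_v)$ approach each other at
the strong unstable rate. So $I_z=\{g^{\sigma(v)}(zu_v):|v|\le1\}$ is an
unstable arc through $z$. Moving a point a bounded distance along its orbit
changes $t(\cdot,T)$ by a bounded amount, and therefore
\begin{equation}\label{eq:length}
\length(f^TI_z)\asymp\Lambda_T(z):=\int_{-1}^1e^{t(zu_v,T)}\,dv.
\end{equation}
Put $\chi_r(z)=\limsup_{T\to\infty}\frac1T\log\Lambda_T(z)$. Since $\Lambda_T$
increases with $T$, we have $\chi_r(z)=\chi(I_z)$. If $\tilde r\ge r/\kappa$,
then $t_{\tilde r}(z,T)\le t_r(z,\kappa T)$. Hence
\begin{equation}\label{eq:stable}
\kappa^{-1}\le\tilde r/r\le\kappa\quad\Longrightarrow\quad
\kappa^{-1}\chi_r\le\chi_{\tilde r}\le\kappa\chi_r.
\end{equation}

\subsection{Minimality}

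\begin{lemma}\label{lem:minimal}
If the periods of $P^-$ and $P^+$ under $f^T$ have irrational ratio, then $W^u$
and $W^s$ are minimal.
\end{lemma}

\begin{proof}
The weak unstable leaves $\bigcup_Tf^TW^u(z)$ are the orbits of the group
$\{u_va_t\}$. They correspond to the orbits of $\Gamma$ on
$\partial\mathbb H^2\times\PP^1$. The kernel of $\rho$ is a nontrivial normal
subgroup of $\Gamma$, so it acts minimally on $\partial\mathbb H^2$, and it
fixes the second coordinate. Since $\rho(\gamma_2)$ acts minimally on $\PP^1$,
every weak unstable leaf is dense.

The stable manifold $\Sigma$ of $P^-$ is a flow-invariant immersed hypersurface
transverse to $E^u$. Every weak unstable leaf meets it, by density. So every
leaf of $W^u$ meets it, by invariance. By transversality and compactness of $M$,
there is a compact part $\Sigma_0$ of $\Sigma$ that meets every leaf of $W^u$.

Let $F$ be a minimal set of $W^u$. Each $f^TF$ is also a minimal set, so it is
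equal to $F$ or disjoint from it. The set $f^{-T}F$ meets $\Sigma_0$, so $F$
meets $f^T\Sigma_0$. Letting $T\to\infty$ shows that $F$ meets $P^-$. The closed
subgroup $H=\{T:f^TF=F\}$ therefore contains the period $T^-$ of $P^-$. It
follows that $\bigcup_{0\le T\le T^-}f^TF$ is closed and contains a weak
unstable leaf, so it equals $M$. Thus $F$ also meets $P^+$, and $H$ contains the
period of $P^+$. We conclude that $H=\RR$ and $F=M$. For $W^s$, reverse time and
exchange $P^-$ with $P^+$.
\end{proof}

\subsection{An invariant set with expanding fibers}
The group $\Gamma_0=\langle\gamma_1,\gamma_1'\rangle$ is the fundamental group
of a one-holed torus in the surface. It is convex cocompact, and it is free on
$\beta_1=\gamma_1$ and $\beta_2=\gamma_1\gamma_1'$. We have
$\rho(\beta_1)=\rho(\beta_2)=B$. If $\vartheta_0$ is the attracting fixed point
of $B$, then $\iota(\Gamma_0k)=[k,\vartheta_0]$ is a well defined map
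$\Gamma_0\backslash\PSL\to M$ that commutes with the right action.

Each bi-infinite word in the positive letters $\beta_1,\beta_2$ defines a
uniform quasi-geodesic in $\mathbb H^2$, and hence an oriented geodesic. The
vectors tangent to these geodesics form a compact invariant set
$\hat R\subset\Gamma_0\backslash\PSL$. Let $R=\iota(\hat R)$.

An orbit segment of length $t$ in $R$ follows a word of length
$n\ge t/C-C$, and along it $j_t\asymp|(B^{-n})'(\vartheta_0)|$. So there is
$\lambda_0>0$ such that
\begin{equation}\label{eq:expand}
\int b\,d\mu\ge\lambda_0\quad\text{for every $g^t$-invariant probability $\mu$
on $R$.}
\end{equation}
The $2^n$ words of length $n$ give geodesic segments of length $\lesssim n$.
These start in a fixed compact set and end within a bounded distance of $2^n$
distinct points of a $\Gamma$-orbit. So $\gtrsim2^n$ of them are pairwise
separated in $N$, and the topological entropy $h_R$ of $g^t$ on $R$ is positive.

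Fix numbers
\[
\max\{0,h_R-\lambda_0\}<\delta_1<\delta_2<h_R,
\]
and a smooth function $\psi\ge0$ whose zero set is $R$. In the next two lemmas
we take $r=\eps+\psi$.

\subsection{Fast and slow arcs}

\begin{lemma}\label{lem:fast}
For every $\eps>0$ there is $z$ with $\chi_r(z)\ge\delta_2/\eps$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ such that, for arbitrarily large $t$, the set $R$ contains
$e^{\delta_2t}$ points that are $(t,\eta)$-separated for the flow $g^s$. Let
$\eta_1$ be much smaller than $\eta$. By compactness of $\hat R$, the set $R$ is
covered by finitely many boxes $\{zu_va_\sigma s_w:|v|,|\sigma|,|w|\le\eta_1\}$.
So one of these boxes, with center $z$, contains $\gtrsim e^{\delta_2t}$ of the
separated points for arbitrarily large $t$.

For such a point $y=zu_va_\sigma s_w$ we have
$g^sy=g^s(zu_v)\,a_\sigma s_{we^{-s}}$. Two of these points whose parameters $v$
differ by at most $\eta_1e^{-t}$ would stay $O(\eta_1)$-close up to time $t$.
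The intervals of length $\eta_1e^{-t}$ centered at the parameters $v$ are
therefore disjoint. If $v'$ is in one of them and $0\le s\le t$, then
$g^s(zu_{v'})$ is within $O(e^{-s}+e^{s-t})$ of $R$. Since $\psi$ is Lipschitz
and vanishes on $R$,
\[
\int_0^tr(g^s(zu_{v'}))\,ds\le\eps t+C.
\]
Thus $t(zu_{v'},\eps t+C)\ge t$ for these $v'$, and
$\Lambda_{\eps t+C}(z)\gtrsim e^{\delta_2t}\cdot e^{-t}\cdot e^t$.
\end{proof}

\begin{lemma}\label{lem:slow}
If $\eps$ is small, then $\chi_r(z)\le\delta_1/\eps$ for almost every $z$.
\end{lemma}

\begin{proof}
Put $h_1=\delta_1/\eps$ and $\Psi=-b-h_1r=-b-\delta_1-h_1\psi$. We first show
that the topological pressure $P(\Psi)$ for the flow $g^t$ is negative when
$\eps$ is small. If not, the variational principle gives $\eps_i\to0$ and
invariant probabilities $\mu_i$ with
\[
h_{\mu_i}(g^1)-\int b\,d\mu_i-\delta_1-\frac{\delta_1}{\eps_i}\int\psi\,d\mu_i
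\ge-\frac1i.
\]
Then $\int\psi\,d\mu_i\to0$, so any limit measure $\mu$ is carried by $R$. For a
$C^\infty$ diffeomorphism of a compact manifold, entropy is an upper
semicontinuous function of the measure \cite{New}. Hence
$h_\mu(g^1)-\int b\,d\mu\ge\delta_1$. By \eqref{eq:expand} this gives
$h_R-\lambda_0\ge\delta_1$, a contradiction.

Fix such an $\eps$, and consider
\[
A_n=\int_M\exp\Big(n-h_1\int_0^nr(g^sz)\,ds\Big)\,dz.
\]
Let $E$ be a maximal $(n,\eta)$-separated set. The Bowen balls $D_y$ of order
$n$ and radius $\eta$ around the points $y\in E$ cover $M$. The projection of
$g^nD_y$ to $N$ has width $\lesssim e^{-n}$ in the stable direction, so $g^nD_y$
has volume $\lesssim e^{-n}$. We change variables by $g^n$, whose Jacobian is
$j_n$, and obtain
\[
A_n\lesssim\sum_{y\in E}\ \sup_{z\in D_y}\exp\int_0^n\Psi(g^sz)\,ds
\le e^{n\kappa(\eta)}\sum_{y\in E}\exp\int_0^n\Psi(g^sy)\,ds,
\]
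where $\kappa$ is the modulus of continuity of $\Psi$. Letting $n\to\infty$ and
then $\eta\to0$ gives $\limsup\frac1n\log A_n\le P(\Psi)<0$. So
$\sum_nA_n<\infty$.

If $n\le t(z,T)<n+1$, then $\int_0^nr(g^sz)\,ds\le T$. Therefore
\[
\int_Me^{t(z,T)}\,dz\le e^{h_1T+1}\sum_{n\ge0}A_n\lesssim e^{h_1T}.
\]
The maps $z\mapsto zu_v$ with $|v|\le1$ have bounded distortion of volume, so
$\int_M\Lambda_T\,dz\lesssim e^{h_1T}$. Markov's inequality and the
Borel--Cantelli lemma, applied at integer times, finish the proof.
\end{proof}

\subsection{Completion of the proof}
Fix $\eps$ as in Lemma~\ref{lem:slow}, and $\kappa>1$ with
$\kappa\delta_1<\delta_2/\kappa$. Real-analytic functions are dense in $C^0(M)$,
and the periods of the disjoint orbits $P^\pm$ are independent linear
functionals of $r$. So there is a real-analytic $r$ with
$\kappa^{-1}\le r/(\eps+\psi)\le\kappa$ for which the ratio of these periods is
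irrational. We use the flow of $X/r$.

Statement~\ref{e1} is Lemma~\ref{lem:minimal}. Statement~\ref{e2} follows from
Lemmas~\ref{lem:fast} and~\ref{lem:slow} and from \eqref{eq:stable}, with
$\chi_1=\kappa\delta_1/\eps$ and $\chi_2=\delta_2/(\kappa\eps)$.
Statement~\ref{e3} follows from \ref{e2} and Proposition~\ref{prop:equiv}.

Finally, suppose that the unit speed flow along $W^u$ is uniquely ergodic. Then
the averages of the continuous function $\|Df|E^u\|$ over unstable arcs converge
to a constant $a$, uniformly as the length of the arc tends to infinity. For
every unstable arc $I$ this gives $\length(f^{n+1}I)/\length(f^nI)\to a$, so
$\chi(I)=\log a$. This contradicts \ref{e2} and proves \ref{e4}.\qed

\appendix

\section{Lemmas on cycles and covers}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:sullivan}]
The functions $d\eta(e)$ form a linear subspace of $C^0(M)$. If it misses the
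open convex cone of strictly positive functions, then the Hahn--Banach theorem
gives a nonzero positive functional that vanishes on it. After normalization,
this functional is an $E$-cycle.
\end{proof}

\begin{lemma}\label{lem:cover}
The map $f^2$ lifts to an oriented partially hyperbolic diffeomorphism $\hat f$
of a connected finite cover $\hat M$. A minimal strong foliation lifts to a
minimal one. If a strong foliation of $\hat f$ has homogeneous exponential
growth, then so does the corresponding foliation of $f$.
\end{lemma}

\begin{proof}
Take the cover corresponding to the common kernel of the orientation characters
of the three bundles. This subgroup is $f$-invariant, so $f$ lifts, and the
square of a lift preserves the orientations. If $F$ is a minimal set of the
lifted foliation, then $F$ projects onto $M$. The translates of $F$ by deck
transformations are finitely many closed sets that cover $\hat M$, and any two
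of them are equal or disjoint. By connectedness $F=\hat M$. Strong leaves are
simply connected, so they lift isometrically. The last claim follows, because
one application of $f$ changes leaf volumes by a bounded factor.
\end{proof}

\end{document}
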